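# A short proof of the Herpel–Stewart theorems on Cartan type subalgebras of exceptional Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herpel and Stewart showed that the Witt algebra is the only non-classical simple subalgebra of an exceptional Lie algebra in good characteristic, and determined when it is maximal. We prove both results in full without a computer, without tables of nilpotent orbits, and without the representation theory of Cartan type algebras. The main tool is the constancy of invariant polynomials along families of restricted embeddings.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$. Let $G$ be a simple algebraic group of exceptional type over $k$, and $\mathfrak g=\operatorname{Lie}G$. We assume that $p$ is good, that is, $p\ge5$, and $p\ge7$ in type $E_8$. Then $\mathfrak g$ is simple, and we may take $G$ simply connected.

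The Witt algebra $W_1=\operatorname{Der}k[x]/(x^p)$ is simple and restricted. It has basis $w_i=x^{i+1}\partial$ for $-1\le i\le p-2$, with $[w_i,w_j]=(j-i)w_{i+j}$, where $w_n=0$ for $n$ outside this range.

**Theorem A** ([HS, Theorem 1.1]). *Let $W\cong W_1$ be a $p$-subalgebra of $\mathfrak g$, with $\partial$ represented by $e$.*

- (i) *$e$ is regular in a Levi subalgebra $\mathfrak l$ whose root system is irreducible.*
- (ii) *If $h$ is the Coxeter number of $\mathfrak l$, then either $p=h+1$, or $\mathfrak l$ has type $A$ and $p=h$.*
- (iii) *If $e$ is regular in $\mathfrak g$, then $W$ is unique up to conjugacy.*
- (iv) *If $e$ is regular in $\mathfrak g$ and $\mathfrak g$ is not of type $E_6$, then $W$ is maximal.*
- (v) *If $e$ is not regular in $\mathfrak g$, then $W$ normalises a non-zero abelian subalgebra and is not maximal.*

*Conversely, every nilpotent $e$ satisfying (i) and (ii) represents $\partial$ in a $p$-subalgebra isomorphic to $W_1$.*

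**Theorem B** ([HS, Theorem 1.3]). *Every simple subalgebra of $\mathfrak g$ is classical or isomorphic to $W_1$.*

### Previous proofs

The proof of Theorem A in [HS] checks nilpotent orbits one at a time. It uses composition factors and Ext groups for $W_1$, and relies on GAP for existence, uniqueness, maximality and especially for (v). Theorem B is then deduced using the simple modules of three Hamiltonian algebras.

For $G_2$, existence and uniqueness go back to Premet [P1], and Castillo-Ramirez and Elduque [CE] treat this case by hand using octonions. Chang [Ch] reproved part of Theorem B, excluding $W(1;2)$, $W(2;\underline1)$, $H(2;\underline1;\Phi(\tau))^{(1)}$ and the restricted Melikyan algebra by means of toral stabilisers and tables of reflection subgroups. The classification of maximal subalgebras by Premet and Stewart [PSt] uses [HS]. I know of no other complete proof of either theorem.

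### What is new

The statements are those of [HS]. The new contribution is the proof, which replaces the computations by the following arguments.

1. Every Witt $p$-subalgebra degenerates to a graded one, and is conjugate to it unless it lies in a proper parabolic subalgebra. This gives (iii) and (v), and replaces the whole computational appendix of [HS].
2. One curve of toral elements in $W_1$ gives (i) and (ii). It also reduces (iv) to the fact that the coefficients of the sum of the positive coroots are distinct.
3. Existence follows from a short induction, uniformly for $p=h+1$.
4. After a dimension count, a counterexample to Theorem B would force $p(p-1)$ to divide the degree of a basic invariant of $\mathfrak g$. These degrees are too small.

As in [HS], we use associated cocharacters, and for Theorem B only, the classification of simple Lie algebras. No result of [HS] is used.

## 2. Standard facts

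A cocharacter $\tau$ gives a grading $\mathfrak g=\bigoplus\mathfrak g(i)$. Subscripts denote centralisers. An element $a$ is *toral* if $a^{[p]}=a$.

The derived group $L'$ of a Levi subgroup $L$ of $G$ is a direct product of simply connected simple groups, which we call the *factors* of $L$. A factor is either $\mathrm{SL}_p$, or a group for which $p$ is very good and whose Lie algebra therefore has zero centre. Facts (S1) and (S2) also hold with $G$ replaced by a Levi subgroup or by a factor other than $\mathrm{SL}_p$.

**(S1) Nilpotent elements** ([Ja, §§2, 4, 5], [P2]). A nilpotent $e\in\mathfrak g$ is distinguished in the Lie algebra of some Levi subgroup $L$. It has an *associated cocharacter* $\tau:\mathbb G_m\to L'$, with $e\in\mathfrak g(2)$. Associated cocharacters are unique up to $G_e$-conjugacy, and satisfy the following.

- We have $\mathfrak g_e\subseteq\mathfrak g(\ge0)$.
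- The group $C=G_e\cap C_G(\tau)$ is reductive, with Lie algebra $\mathfrak g_e(0)$ and maximal torus $Z(L)^\circ$.
- In each factor of $L$, the component of $e$ is distinguished and the component of $\tau$ is associated to it. In type $A$, distinguished elements are regular.
- If $G$ is simple and $e$ is distinguished, then $\mathfrak g_e(0)=0$ and $\dim\mathfrak g_e=\dim\mathfrak g(0)$.
- If $e$ is regular, we may write $e=\sum_{\alpha\in\Pi}e_\alpha$ for a base $\Pi$, with $\tau$ the sum of the positive coroots. For a simple group the extreme weights are then $\pm(2h-2)$, each of multiplicity one.

**(S2) Semisimple elements.** In any linear algebraic group, a semisimple element of the Lie algebra is tangent to a maximal torus [Bo, 11.8]. If $s\in\mathfrak g$ is semisimple, then $G_s^\circ$ is a Levi subgroup with Lie algebra $\mathfrak g_s$, since $p$ is good.

**(S3) Invariants of $\mathfrak g$** ([Ja, §7], [De]). The algebra $k[\mathfrak g]^G$ is generated by homogeneous polynomials of positive degree at most the Coxeter number. Their common zeros are the nilpotent elements. An invariant takes the same value on an element and on its semisimple part.

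**(S4) Geometric invariant theory** [MFK]. Let $V$ be a finite-dimensional $G$-module.

- Invariants separate disjoint closed $G$-stable subsets of $V$.
- (Hilbert.) Suppose every common zero of a set of homogeneous invariants has $0$ in its orbit closure. Then $k[V]^G$ is integral over the algebra generated by that set.
- (Hilbert–Mumford.) Suppose $\lim_{t\to0}\lambda(t)v$ exists for no non-trivial cocharacter $\lambda$. Then $Gv$ is closed and has dimension $\dim G$.

## 3. Constancy in families

**Lemma 1.** *Let $\mathcal T\subseteq\mathfrak g$ be a connected set of toral elements. Every $F\in k[\mathfrak g]^G$ is constant on $\mathcal T$. On any $\operatorname{ad}\mathcal T$-stable subspace, all elements of $\mathcal T$ have the same eigenvalue multiplicities.*

*Proof.* The Lie algebra of a torus has finitely many toral elements. By (S2), $F$ takes finitely many values on $\mathcal T$, so it is constant. The multiplicities of the eigenvalues $i\in\mathbb F_p$ are upper semicontinuous and have constant sum, so they too are constant. ∎

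**Lemma 2.** *There is a connected set of toral elements of $W_1$ containing $w_{-1}-w_{p-2}$ and all $aw_0$ with $a\in\mathbb F_p^\times$.*

*Proof.* Let $D=(1+ax+bx^{p-1})\partial$. Its coefficient is a unit, so $D^p=gD$ for some $g\in k[x]/(x^p)$. Since $[D,D^p]=0$, the element $g$ is a scalar, namely the constant term of $D^p(x)$. In the expansion of $D^p(x)$, only $\partial(ax\partial)^{p-1}x$ and $\partial^{p-1}(bx^{p-1}\partial)x$ contribute to that term. Hence $g=a^{p-1}-b$.

It follows that
$$D_a=\bigl(1+ax+(a^{p-1}-1)x^{p-1}\bigr)\partial\qquad(a\in k)$$
is a curve of toral elements, with $D_0=w_{-1}-w_{p-2}$. For $a\in\mathbb F_p^\times$, the line $\{(c+ax)\partial:c\in k\}$ consists of toral elements and joins $D_a$ to $aw_0$. ∎

The next lemma is a case of a theorem of Levy, McNinch and Testerman [LMT]. We include a proof.

**Lemma 3.** *A subalgebra $\mathfrak n\subseteq\mathfrak g$ consisting of nilpotent elements lies in a Borel subalgebra.*

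*Proof.* We prove this in every Levi subalgebra $\mathfrak l$, by induction on $\dim\mathfrak l$. If $\mathfrak n\ne0$, Engel's theorem gives a non-zero central element $z\in\mathfrak n$. Grade $\mathfrak l$ by a cocharacter associated to $z$. Then $\mathfrak n\subseteq\mathfrak l_z\subseteq\mathfrak l(\ge0)$. By induction, the image of $\mathfrak n$ in the proper Levi subalgebra $\mathfrak l(0)$ lies in a Borel subalgebra $\mathfrak b$. So $\mathfrak n\subseteq\mathfrak b\oplus\mathfrak l(>0)$. ∎

The key result adapts an argument used by Vinberg [Vi] and Martin [Ma] for tuples of group elements.

**Proposition 4 (rigidity).** *Let $\mathfrak a$ be a finite-dimensional restricted Lie algebra, and $V=\operatorname{Hom}_k(\mathfrak a,\mathfrak g)$. Every $F\in k[V]^G$ takes finitely many values on the restricted homomorphisms. In particular, it is constant on any connected family of them.*

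*Proof.* Fix a basis $b_1,\dots,b_n$ of $\mathfrak a$. For $\varphi\in V$, consider the non-empty words in the operators $\operatorname{ad}\varphi(b_i)$. The non-leading coefficients of their characteristic polynomials are homogeneous invariants of $\varphi$. Let $A$ be the algebra they generate.

If $\varphi$ is a restricted homomorphism, these coefficients depend only on the composition factors of $\mathfrak g$ as a module for the restricted enveloping algebra of $\mathfrak a$. That algebra is finite-dimensional, so there are finitely many possibilities. The assertion therefore holds for elements of $A$, and hence for all functions integral over $A$.

Now suppose all these coefficients vanish at some $\varphi\in V$. The words then form a semigroup of nilpotent operators, which is strictly triangularisable by Levitzki's theorem. So the image of $\varphi$ generates a subalgebra of nilpotent elements. By Lemma 3 this lies in the nilradical of a Borel subalgebra, and thus $0\in\overline{G\varphi}$. By Hilbert's criterion, $k[V]^G$ is integral over $A$. ∎

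## 4. Proof of Theorem A

### 4.1. The graded degeneration

Let $\varphi:W_1\to\mathfrak g$ be a restricted embedding with image $W$ and $\varphi(\partial)=e$. Then $e^{[p]}=0$. Choose $L,\tau,C$ as in (S1), and put $\eta=\frac12\,d\tau(1)$. This element is toral, and $[\eta,e]=e$.

The map $\operatorname{ad}e$ is injective in negative degrees, and $[e,\varphi(w_i)]=(i+1)\varphi(w_{i-1})$. Induction on $i$ therefore gives $\varphi(w_i)\in\mathfrak g(\ge-2i)$. So
$$\varphi_t(w_i)=t^{2i}\operatorname{Ad}\tau(t)\,\varphi(w_i)$$
is polynomial in $t$. The map $\varphi_t$ is a restricted homomorphism for $t\neq0$, and by continuity also for $t=0$. Since $\varphi_0(\partial)=e$, the map $\varphi_0$ is injective. Write
$$f_i=\varphi_0(w_i)\in\mathfrak g(-2i),\qquad \overline W=\varphi_0(W_1).$$

**Lemma 5.** *If one of $W$ and $\overline W$ lies in no proper parabolic subalgebra, then they are conjugate.*

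*Proof.* By Proposition 4, all invariants agree at $\varphi=\varphi_1$ and $\varphi_0$, so the two orbit closures meet. The limit of a linear map $W_1\to\mathfrak g$ under a cocharacter $\lambda$ exists exactly when its image lies in the parabolic subalgebra defined by $\lambda$. By Hilbert–Mumford, one of the two orbits is closed and has dimension $\dim G$. It lies in the closure of the other orbit, so they coincide. ∎

**Lemma 6.** *After replacing $L$ by a $C$-conjugate, we have $\overline W\subseteq\operatorname{Lie}L'$.*

*Proof.* The element $f_0+\eta$ is toral and lies in $\mathfrak g_e(0)=\operatorname{Lie}C$. By (S2), we may assume that it is tangent to the maximal torus $Z=Z(L)^\circ$ of $C$. Then $Z$ fixes $f_{-1}$ and $f_0$.

Suppose $i\ge1$ and $z\in Z$ fixes $f_{i-1}$. Then $zf_i-f_i\in\mathfrak g_e(-2i)=0$. By induction, $\overline W\subseteq\mathfrak g^Z=\operatorname{Lie}L$. The lemma follows because $\overline W$ is perfect. ∎

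### 4.2. Parts (i) and (ii)

Let $S$ be a factor of $L$, with Lie algebra $\mathfrak s$ and Coxeter number $h$. Project $\overline W$ to $\mathfrak s$, keeping the notation $e,f_i,\tau,\eta$ for the components. The element $e\in\mathfrak s$ is distinguished, hence non-zero, so the projection is injective. In particular,
$$\mathfrak s(4-2p)\ne0.\tag{1}$$

If $S$ has type $A$, then $e$ is regular. Now (1) gives $h\ge p-1$, and $e^{[p]}=0$ gives $h\le p$.

Suppose $S$ is not of type $A$. Then $\mathfrak s_e(0)=0$. So $f_0=-\eta$, and $\operatorname{ad}e$ is injective in all degrees $\le0$. Since $(\operatorname{ad}e)^p=0$ and the weights are symmetric about $0$, we get
$$\mathfrak s(i)=0\quad\text{for }|i|\ge2p-2.\tag{2}$$

We now use a cyclic element, in the manner of Kostant and Springer [Sp, §9]. Put $c=e-f_{p-2}$, which is toral by Lemma 2. Let $\theta=\tau(\zeta)$, where $\zeta\in k^\times$ has order $2p-2$. Then $\theta c=\zeta^2c$, so $\theta$ normalises the reductive group $M=S_c^\circ$.

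By (2), the fixed space of $\theta$ in $\mathfrak s$ is $\mathfrak s(0)$. An element of $\mathfrak s(0)$ commuting with $c$ commutes with its homogeneous component $e$, and so is zero. Thus $\theta$ fixes no non-zero element of $\mathfrak s_c=\operatorname{Lie}M$.

A semisimple automorphism of $M$ preserves a Borel subgroup and a maximal torus in it [Ste, Theorem 7.5]. So $\theta$ fixes the differential of the corresponding sum of positive coroots. Every simple root of $M$ takes the value $2\ne0$ on this element. Hence $M$ has no roots, and is a maximal torus of $S$. By Lemmas 1 and 2,
$$\dim\mathfrak s_e=\dim\mathfrak s(0)\le\dim\mathfrak s_{f_0}=\dim\mathfrak s_c=\operatorname{rank}S.$$
So $e$ is regular in $\mathfrak s$, and (1) and (2) give $h=p-1$.

It remains to see that $L$ has only one factor. A disconnected subdiagram of an exceptional Dynkin diagram has a component of type $A_1$ or $A_2$, or, in $E_8$ only, of type $A_3$. Such a component has Coxeter number less than $p-1$, which we have just excluded. ∎

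### 4.3. Part (v)

If $e$ is not regular in $\mathfrak g$, then $L\ne G$ by §4.2. By Lemma 6, $\overline W$ lies in a proper parabolic subalgebra. By Lemma 5, so does $W$. Hence $W$ is not maximal, and it normalises the centre of the nilradical of that parabolic subalgebra, which is non-zero and abelian. ∎

### 4.4. Existence

Let $e$ be regular in $\mathfrak s=\operatorname{Lie}L'$, with $L$ as in (i) and (ii). If $L'=\mathrm{SL}_p$, use the action of $W_1$ on $k[x]/(x^p)$, where $\partial$ has a single Jordan block.

Otherwise $p=h+1$. The extreme degrees in $\mathfrak s$ are $\pm(2p-4)$, so $e^{[p]}\in\mathfrak s(2p)=0$. By (S1), $\operatorname{ad}e$ is injective in degrees $\le0$. Also $\mathfrak s_e(2)=ke$, because $\sum c_\alpha e_\alpha$ commutes with $\sum e_\alpha$ only if $c_\alpha=c_\beta$ for all adjacent simple roots $\alpha,\beta$.

Choose $0\ne f_{p-2}\in\mathfrak s(4-2p)$. Define $f_{p-3},\dots,f_{-1}$ by
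$$[e,f_i]=(i+1)f_{i-1}\qquad(0\le i\le p-2).$$
Then $f_{-1}$ is a non-zero element of $\mathfrak s_e(2)$, so after rescaling we have $f_{-1}=e$.

We prove $[f_i,f_j]=(j-i)f_{i+j}$ by induction on $i+j$. It holds by definition if $i$ or $j$ is $-1$. Both sides vanish if $i+j>p-2$. In the remaining cases both sides have degree $\le0$, so it suffices to compare their images under $\operatorname{ad}e$. These agree by induction, since
$$(i+1)(j-i+1)+(j+1)(j-i-1)=(j-i)(i+j+1).$$

Finally, $f_0=-\eta$ is toral, and $f_i^{[p]}\in\mathfrak s(-2ip)=0$ for $i\ne0$. So the $f_i$ span a $p$-subalgebra isomorphic to $W_1$. ∎

### 4.5. Part (iii)

Return to the setting of §4.1, with $e=\sum_{\alpha\in\Pi}e_\alpha$ regular in $\mathfrak g$. Then $p=h+1$ and $f_0=-\eta$. Put $\mathfrak t=\mathfrak g(0)$.

The element $f_0$ acts on $\mathfrak g(2j)$ by $-j$, and only $|j|\le p-2$ occurs. Its eigenspaces for $1,0,-1$ are therefore exactly $\mathfrak g(-2),\mathfrak t,\mathfrak g(2)$.

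Let $\mathfrak m$ be any subalgebra containing $\overline W$, and put $\mathfrak m(i)=\mathfrak m\cap\mathfrak g(i)$. By Lemmas 1 and 2, the elements $af_0$ with $a\in\mathbb F_p^\times$ have the same multiplicities on $\mathfrak m$. So all non-zero eigenvalues of $f_0$ on $\mathfrak m$ have the same multiplicity, say $d$. Consequently the injections
$$\mathfrak m(-2)\xrightarrow{\ \operatorname{ad}e\ }\mathfrak m(0)\xrightarrow{\ \operatorname{ad}e\ }\mathfrak m(2)\tag{3}$$
are bijections, and
$$\dim\mathfrak m=pd,\qquad d=\dim(\mathfrak m\cap\mathfrak t).\tag{4}$$
This also applies to $\mathfrak g$ itself. Hence $\mathfrak t\subseteq\mathfrak m$ implies $\mathfrak m=\mathfrak g$.

If $\mathfrak m$ is parabolic, then by (S2) it contains the Lie algebra of a maximal torus to which $f_0$ is tangent. This Lie algebra must be $\mathfrak g_{f_0}=\mathfrak t$, so $\mathfrak m=\mathfrak g$. By Lemma 5, $W$ is conjugate to $\overline W$.

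The algebra $\overline W$ is generated by $e$ and the line $\mathfrak g(4-2p)$, so it depends only on $(e,\tau)$. All such pairs are conjugate. ∎

### 4.6. Part (iv)

Keep this notation. Suppose that $G$ is not of type $E_6$ and that $\mathfrak m\ne\overline W$, so $d\ge2$. We must show that $R=\mathfrak m\cap\mathfrak t$ equals $\mathfrak t$.

Identify $\mathfrak t$ with the algebra of functions $\Pi\to k$, by evaluating simple roots. For the pointwise product we have $[t,[t',e]]=[tt',e]$. By (3), $R$ is closed under this product, and it contains $\eta=1$. So $R$ consists of the functions constant on the blocks of a partition of $\Pi$ into $d$ blocks.

For $B\subseteq\Pi$, let $r_B$ be the sum of the positive coroots of the subsystem with base $B$. We view it as the integer-valued function $\alpha\mapsto\langle\alpha,r_B\rangle$ on $\Pi$. It equals $2$ on $B$.

*Claim. For each block $B$, the function $r_B$ is constant on every block.*

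The space $\mathfrak m(-2)$ is $R$-stable, so it is the direct sum of its intersections with the spaces $\sum_{\alpha\in B}ke_{-\alpha}$. Applying (3) gives
$$R=\bigoplus_B(R\cap\mathfrak t_B),\qquad \mathfrak t_B=\sum_{\alpha\in B}k[e_\alpha,e_{-\alpha}].$$
An element of $R\cap\mathfrak t_B$ is constant on $B$. The Cartan matrix of $B$ is invertible modulo $p$, since $p>h$, so this element is a multiple of $r_B\bmod p$. There are $d$ summands and $\dim R=d$. Hence $r_B\bmod p$ lies in $R$ for every block $B$.

To lift this to the integers, let $\sigma_B$ be the longest element of the Weyl group of $B$. For $\alpha\in\Pi\setminus B$, the root $\sigma_B\alpha$ is positive, and
$$\langle\alpha,r_B\rangle=1-\operatorname{ht}(\sigma_B\alpha)\in[2-h,\,0].$$
Integers in this interval that are congruent modulo $p$ are equal. This proves the claim.

The $d$ functions $r_B$ are linearly independent, so they span the rational functions constant on blocks. In particular, the constant function $r_\Pi$ is a rational combination of them. The coefficients of $r_\Pi$ in the simple coroots are as follows [Bou].

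| Type | Coefficients |
|---|---|
| $G_2$ | 6, 10 |
| $F_4$ | 22, 42, 30, 16 |
| $E_7$ | 34, 49, 66, 96, 75, 52, 27 |
| $E_8$ | 92, 136, 182, 270, 220, 168, 114, 58 |

In each row the entries are distinct. So the coefficients of $r_B$ at the nodes of a block $B$ are distinct. Therefore $B$ does not have two isolated nodes. By diagram symmetry, it has no component of type $A_n$ ($n\ge2$), $D_n$ or $E_6$.

Since $B\ne\Pi$, a block with more than one node must either contain the double bond of $F_4$ or be $E_7\subset E_8$. In both cases $B$ is connected and all other blocks are singletons. Choose $\alpha\notin B$ adjacent to $B$. By the claim, $r_{\{\alpha\}}=\alpha^\vee$ is constant on $B$. So $\alpha$ is adjacent to every node of $B$, which is impossible in a tree.

Thus all blocks are singletons, $R=\mathfrak t$, and $\mathfrak m=\mathfrak g$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

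### 5.1. Reductions

Suppose $\mathfrak h\subset\mathfrak g$ is simple, non-classical and not isomorphic to $W_1$. We begin with two reductions similar to those in [HS, §4].

If $\dim\mathfrak h\ge p^3-2$, then $p=5$, $G$ has type $E_7$, and $\dim\mathfrak g/\mathfrak h\le10$. So $\dim\mathfrak h>\dim\mathfrak{gl}(\mathfrak g/\mathfrak h)$, and $\mathfrak h$ acts trivially on $\mathfrak g/\mathfrak h$. This makes $\mathfrak h$ an ideal of $\mathfrak g$, a contradiction.

By the classification of simple Lie algebras ([PS], with [Str1, Theorem 6.3.10]), the non-classical ones of dimension less than $p^3-2$ are $W_1$, $W(2;\underline1)$ and
$$W(1;2),\qquad H(2;\underline1;\Phi(\tau))^{(1)},\qquad H(2;\underline1;\Phi(1)),\qquad H(2;\underline1)^{(2)}.\tag{5}$$
Since $W(2;\underline1)$ contains $H(2;\underline1)^{(2)}$, we may assume that $\mathfrak h$ is in the list (5). In particular, $\dim\mathfrak h\ge p^2-2$.

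**Lemma 7.** *The embedding of $\mathfrak h$ can be chosen so that $\mathfrak h$ lies in a $p$-subalgebra $\mathfrak s\subseteq\mathfrak g$ in which it has zero centraliser.*

*Proof.* Take a Levi subgroup $L$ of minimal dimension such that $\mathfrak h$ embeds in $\mathfrak l=\operatorname{Lie}L$. Then $\mathfrak h\subseteq\mathfrak s=\operatorname{Lie}L'$. Projecting to a factor shows, by minimality, that $L'$ is simple. It is not $\mathrm{SL}_p$, for otherwise $\mathfrak h\cong\mathfrak{psl}_p$ by dimension, and $\mathfrak h$ would be classical. So $\mathfrak s$ has zero centre.

The centraliser of $\mathfrak h$ in $\mathfrak s$ is a $p$-subalgebra. If non-zero, it contains a non-zero element $z$ that is semisimple or nilpotent. In the first case, $\mathfrak h$ lies in the proper Levi subalgebra $\mathfrak l_z$. In the second, $\mathfrak h\subseteq\mathfrak l(\ge0)$ for a grading associated to $z$, so $\mathfrak h$ embeds in $\mathfrak l(0)$. Both contradict minimality. ∎

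Fix such an embedding. All four algebras in (5) will be excluded by the following observation.

**Lemma 8.** *There is no $u\in\mathfrak g$ such that $a=u^{[p]}$ is non-zero and toral, and every $F\in k[\mathfrak g]^G$ satisfies*

- (a) *$F(ia)=F(a)$ for all $i\in\mathbb F_p^\times$, and*
- (b) *$dF_u(u)=0$.*

*Proof.* The element $u-a$ commutes with $a$, and $(u-a)^{[p]}=0$. So $a$ is the semisimple part of $u$. By (S3), there is a homogeneous invariant $F$ of degree $n$ with $F(u)=F(a)\ne0$ and $0<n\le h$, where $h$ is the Coxeter number of $G$.

Condition (a) gives $(p-1)\mid n$. Condition (b) and Euler's identity $dF_u(u)=nF(u)$ give $p\mid n$. Thus $p(p-1)\le h$. But $h\le18<5\cdot4$ outside type $E_8$, and $h=30<7\cdot6$ in type $E_8$. ∎

We will use the fact that $dF_u([z,u])=0$ for every invariant $F$ and all $z,u\in\mathfrak g$. Put $\mathcal O=k[x,y]/(x^p,y^p)$.

### 5.2. The three non-restricted algebras

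We first show that each of the first three algebras in (5) contains non-zero elements $u,v$ with the following property:

> $(\ast)$ The operators $(\operatorname{ad}u)^p$ and $(\operatorname{ad}v)^p$ are diagonalisable on $\mathfrak h$ with eigenvalues in $\mathbb F_p$. Moreover, $(\operatorname{ad}u)^pv=v$ and $(\operatorname{ad}v)^pu=u$.

We use the standard models in [Str1, §7.6] and [Str2, §§10.3, 10.4].

*The Zassenhaus algebra $W(1;2)$* has basis $u_\alpha$ ($\alpha\in\mathbb F_{p^2}$), with $[u_\alpha,u_\gamma]=(\gamma-\alpha)u_{\alpha+\gamma}$. Hence
$$(\operatorname{ad}u_\alpha)^pu_\gamma=(\gamma^p-\alpha^{p-1}\gamma)u_\gamma.$$
For $\alpha\neq0$, the eigenvalue is an $\mathbb F_p$-linear function of $\gamma$ with kernel $\mathbb F_p\alpha$. Take $u,v$ to be suitable multiples of $u_\alpha,u_\beta$, where $\alpha,\beta$ is an $\mathbb F_p$-basis of $\mathbb F_{p^2}$.

*The Block algebra $H(2;\underline1;\Phi(\tau))^{(1)}$* has basis $u_\alpha$ ($0\ne\alpha\in\mathbb F_p^2$), with $[u_\alpha,u_\gamma]=\det(\alpha,\gamma)u_{\alpha+\gamma}$. Hence $(\operatorname{ad}u_\alpha)^pu_\gamma=\det(\alpha,\gamma)u_\gamma$. Take $u=u_{(1,0)}$ and $v=-u_{(0,1)}$.

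*The algebra $H(2;\underline1;\Phi(1))$* is $\mathcal O$ with the bracket
$$[f,g]=(f_x-x^{p-1}f)g_y-f_y(g_x-x^{p-1}g).$$
Put $Y=1+y$, so $Y^p=1$. Then
$$[Y^j,x^iY^l]=\begin{cases}-ij\,x^{i-1}Y^{l+j-1}&\text{if }i>0,\\(j-l)\,x^{p-1}Y^{l+j-1}&\text{if }i=0.\end{cases}$$
For $j=1,2$, iteration shows that $(\operatorname{ad}Y^j)^p$ multiplies $x^iY^l$ by $l-j+i(j-1)$. Take $u=Y$ and $v=-Y^2$.

Now let $u,v$ satisfy $(\ast)$, and put $a=u^{[p]}$ and $b=v^{[p]}$ in $\mathfrak s$. The elements $a^{[p]}-a$ and $b^{[p]}-b$ centralise $\mathfrak h$, so $a$ and $b$ are toral by Lemma 7. We have
$$[a,v]=v,\qquad [b,u]=u,\qquad [b,a]=(\operatorname{ad}v)^pa=0.$$
In particular $a\ne0$, and $dF_u(u)=dF_u([b,u])=0$. This is condition (b).

For (a) we use a form of Winter's toral switching [Wi]. If $[t,z]=z$, Jacobson's formula gives $(t+z)^{[p]}=t^{[p]}+z+z^{[p]}$. It follows that
$$a+\nu^pb+(\nu-\nu^p)v\qquad(\nu\in k)$$
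is a curve of toral elements. It passes through $a+jb$ for every $j\in\mathbb F_p$. Applying Lemma 1 to its $\mathbb F_p^\times$-multiples gives
$$F(ia)=F(ia+jb)\qquad(i\in\mathbb F_p^\times,\ j\in\mathbb F_p).$$
The same holds with $a$ and $b$ interchanged. So $F(ia)=F(ia+b)=F(b)$ is independent of $i\in\mathbb F_p^\times$. This is (a), and we have contradicted Lemma 8.

### 5.3. The restricted Hamiltonian algebra

The algebra $\mathfrak h=H(2;\underline1)^{(2)}$ is the span in $\mathcal O/k$ of the monomials other than $x^{p-1}y^{p-1}$, with bracket $[f,g]=f_xg_y-f_yg_x$. It is restricted. The $p$-th powers of an element taken in $\mathfrak h$ and in $\mathfrak s$ differ by an element centralising $\mathfrak h$. So the embedding is restricted, by Lemma 7.

For $\lambda\in k$, the element $a_\lambda=(x+\lambda)(y+\lambda)$ acts as $(y+\lambda)\partial_y-(x+\lambda)\partial_x$, and is therefore toral. Put
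$$a=(1+x)(1+y),\qquad u=\tfrac12(1+x)^2(1+y)^2.$$
On $\mathcal O$, the operator $\operatorname{ad}u$ is the product of two commuting operators: $\operatorname{ad}a$ and multiplication by $a$. Since $a^p=1$ in $\mathcal O$, we get $u^{[p]}=a$.

The map $w_i\mapsto-x^{i+1}y$ embeds $W_1$ in $\mathfrak h$ and sends $-w_0$ to $a_0$. Its image is a $p$-subalgebra, being the degree-zero part for the grading $\deg x^iy^j=j-1$. By Lemmas 1 and 2, every invariant $F$ satisfies
$$F(ia_1)=F(ia_0)=F(a_0)=F(a_1)\qquad(i\in\mathbb F_p^\times).$$
This is (a).

For $t\in k^\times$, the map $\sigma_t(x^iy^j)=t^{i-1}x^iy^j$ is a restricted automorphism of $\mathfrak h$. Apply Proposition 4 to the invariant $\psi\mapsto F(\psi(u))$ on $\operatorname{Hom}_k(\mathfrak h,\mathfrak g)$. It shows that $F(\sigma_tu)$ is independent of $t$. Differentiating at $t=1$ gives $dF_u(xu_x-u)=0$. Also $dF_u(u_x)=0$, because $u_x=[u,y]$. Since
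$$(xu_x-u)+u_x=(1+x)u_x-u=u,$$
we obtain (b). This contradicts Lemma 8 and completes the proof of Theorem B. ∎

## References

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Ch. IV–VI, Planches VI–IX.

[CE] A. Castillo-Ramirez and A. Elduque, *Some special features of Cayley algebras, and $G_2$, in low characteristics*, arXiv:1503.05529.

[Ch] H. Chang, *Toral stabilizers of restricted Lie algebras*, arXiv:1608.02258.

[De] M. Demazure, *Invariants symétriques entiers des groupes de Weyl et torsion*, Invent. Math. 21 (1973).

[HS] S. Herpel and D. I. Stewart, *Maximal subalgebras of Cartan type in the exceptional Lie algebras*, Selecta Math. 22 (2016); arXiv:1409.3861. Numbering and descriptions refer to the arXiv text.

[Ja] J. C. Jantzen, *Nilpotent orbits in representation theory*, in *Lie Theory*, Progr. Math. 228, Birkhäuser, 2004.

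[LMT] P. Levy, G. McNinch and D. Testerman, *Nilpotent subalgebras of semisimple Lie algebras*, C. R. Math. Acad. Sci. Paris 347 (2009).

[Ma] B. Martin, *Reductive subgroups of reductive groups in nonzero characteristic*, J. Algebra 262 (2003).

[MFK] D. Mumford, J. Fogarty and F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994, Chapters 1–2 and their appendices.

[P1] A. Premet, *Algebraic groups associated with Cartan Lie $p$-algebras*, Math. USSR-Sb. 50 (1985).

[P2] A. Premet, *Nilpotent orbits in good characteristic and the Kempf–Rousseau theory*, J. Algebra 260 (2003).

[PS] A. Premet and H. Strade, *Simple Lie algebras of small characteristic VI. Completion of the classification*, J. Algebra 320 (2008); arXiv:0711.2899.

[PSt] A. Premet and D. I. Stewart, *Classification of the maximal subalgebras of exceptional Lie algebras over fields of good characteristic*, J. Amer. Math. Soc. 32 (2019); arXiv:1711.06988.

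[Sp] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).

[Ste] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

[Str1], [Str2] H. Strade, *Simple Lie Algebras over Fields of Positive Characteristic*, Vols. I and II, de Gruyter, 2004 and 2009.

[Vi] E. B. Vinberg, *On invariants of a set of matrices*, J. Lie Theory 6 (1996).

[Wi] D. J. Winter, *On the toral structure of Lie $p$-algebras*, Acta Math. 123 (1969).
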